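\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Rigidity of Oeljeklaus-Toma manifolds]
{LCK structures on solvmanifolds and strong rigidity of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Isom}{\operatorname{Isom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact locally conformal K\"ahler manifold homotopy equivalent to an Oeljeklaus-Toma manifold of type $(s,1)$ is biholomorphic to an Oeljeklaus-Toma manifold.
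The proof rests on an existence theorem for holomorphic top-degree forms with values in flat Hilbert bundles, which holds on all strict LCK solvmanifolds. No invariance of the complex structure is assumed.
\end{abstract}

\section{Introduction}
Let $M$ be a compact connected complex manifold of dimension $n\ge 2$.
A Hermitian metric with fundamental form $\omega$ is called locally conformal K\"ahler (LCK) when $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the Lee form.
The metric is called strict when $\theta$ is not exact, and Vaisman when in addition $\theta$ is parallel.

By a solvmanifold we mean the quotient of a simply connected solvable Lie group by a lattice.
Solvmanifolds carrying a K\"ahler structure \cite{Has,BC} or a Vaisman structure \cite{Baz,Gom} are known, whether or not the complex structure is left-invariant.
The work on general LCK metrics, such as \cite{Saw,Kas,Kan} and the papers surveyed in \cite{AO}, starts from a left-invariant complex structure and reduces the problem to the Lie algebra.
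In this paper we study LCK metrics for arbitrary complex structures, where this reduction is not available.

The main examples of non-Vaisman LCK solvmanifolds are due to Oeljeklaus and Toma \cite{OT}.
Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$ ($s\geq1$) and exactly one pair $\sigma,\bar\sigma$ of complex embeddings.
Let $U$ be a subgroup of finite index in the group of totally positive units, and let $\Lambda\subset K$ be a $U$-invariant subgroup isomorphic to $\Z^{s+2}$, for example the ring of integers.
With $H$ the upper half plane, $\Lambda\rtimes U$ acts on $H^s\times\C$ by
\begin{equation}\label{action}
w_l\mapsto\sigma_l(u)w_l+\sigma_l(\lambda),\qquad z\mapsto\sigma(u)z+\sigma(\lambda).
\end{equation}
The quotient $M(K,U,\Lambda,\sigma)$ is an Oeljeklaus-Toma (OT) manifold of type $(s,1)$.
It is LCK, whereas OT manifolds with more than one pair of complex embeddings are not \cite{DV}.
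Kasuya \cite{Kas} showed that OT manifolds are solvmanifolds and have no Vaisman metric.
He asked whether a non-invariant complex structure on an OT manifold of type $(s,1)$ can be Vaisman, and Gomes \cite{Gom} showed that it cannot.
We determine all LCK complex structures in these homotopy types.

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold which admits an LCK metric and is homotopy equivalent to $M(K,U,\Lambda,\sigma)$.
Then $M$ is biholomorphic to $M(K,U,b\Lambda,\sigma)$ or to $M(K,U,b\Lambda,\bar\sigma)$ for some $b\in K^{\ast}$.
\end{theorem}

These manifolds depend only on the signs of the $\sigma_l(b)$, and $b$ and $-b$ give the same manifold. Hence:

\begin{corollary}
The homotopy type of an OT manifold of type $(s,1)$ contains at most $2^s$ compact LCK manifolds up to biholomorphism.
All of them are solvmanifolds with left-invariant complex structures.
\end{corollary}

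For $s=1$, Theorem \ref{main} follows from Bogomolov's theorem on surfaces with $b_2=0$ (see \cite{Tel}), which needs no metric.
For $s\ge2$, rigidity was known under small deformations \cite{APV} and, for LCK Lie groups of a special form, among left-invariant structures \cite{Kan}.
Complex structures obtained by conjugating the embeddings are compared in \cite{Kan2}.

The difficulty is to produce holomorphic objects on $M$ from topological information.
We do this for all solvmanifolds.
Let $X$ be the universal cover of $M$ and $\Gamma$ the deck group.
Then $\Gamma$ acts on the K\"ahler metric of $X$ by homotheties, with a character $\chi:\Gamma\to\R_{>0}$.

\begin{theorem}\label{sections}
Let $M$ be a compact strict LCK manifold homotopy equivalent to a solvmanifold.
Then for every sufficiently small $a>0$ there exist a unitary representation $\varrho$ of $\Gamma$ on a separable Hilbert space $\HH$ and a non-zero holomorphic $\HH$-valued $n$-form $F$ on $X$ such that
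\[\gamma^{\ast}F=\chi(\gamma)^{a/2}\varrho(\gamma)F\qquad(\gamma\in\Gamma).\]
\end{theorem}

These forms define an equivariant holomorphic map to a finite-dimensional Hermitian manifold.
The closure of $\Gamma$ in the isometry group of this manifold is a Lie group whose modular function is a power of $\chi$ (Theorem \ref{structure}).
For the fundamental group of an OT manifold, this forces the target to be $H^s$.

The proof of Theorem \ref{sections} uses the recent theorem of Gentili and Otiman \cite{GO} and of Pan, Sheng and You \cite{PSY} on the pseudoeffectivity of the Lee class.
It also borrows the twisting by line bundles of small curvature from Gromov \cite{Gr}, and the enlargeability argument from Gromov and Lawson \cite{GL}.
The passage to the closure of $\Gamma$ is modelled on the theory of Riemannian foliations \cite{Mol}.

\section{LCK metrics and automorphic forms}
Let $\omega$ be a strict LCK form on $M$.
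After a conformal change we may assume $\partial\bar\partial\omega^{n-1}=0$, by Gauduchon's theorem.
Choose $f$ on $X$ with $df=-\theta$.
Then $\Omega=e^f\omega$ is a K\"ahler form on $X$, and
\[f\circ\gamma=f+\log\chi(\gamma),\qquad\gamma^{\ast}\Omega=\chi(\gamma)\Omega .\]
A form $\alpha$ with $\gamma^{\ast}\alpha=\chi(\gamma)\alpha$ is called $\chi$-automorphic.
Multiplication by $e^f$ identifies the complex $(A^{\ast}(M),d_\theta=d-\theta\wedge)$ with the complex of $\chi$-automorphic forms.
We denote its cohomology by $H^{\ast}_\theta(M)$, and the class of $\omega$ by $[\omega]_\theta$.
The form $\ddb f$ descends to $M$, and integration by parts gives
\begin{equation}\label{degree}
\int_M\ddb f\wedge\omega^{n-1}=(n-1)\int_M i\partial f\wedge\bar\partial f\wedge\omega^{n-1}>0 .
\end{equation}

\begin{theorem}\label{psef}{\rm(\cite[Theorem 1.1]{GO}, \cite{PSY})}
On a compact strict LCK manifold the Bott-Chern class of $\ddb f$ is pseudoeffective.
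That is, there is a quasi-plurisubharmonic function $\psi\le0$ on $M$ such that $f+\psi$ is plurisubharmonic on $X$.
\end{theorem}

\begin{theorem}\label{fujiki}{\rm(\cite{F1,F2})}
The Douady space of a compact complex manifold has countable topology, and each connected component of the space of effective divisors is compact.
\end{theorem}

For an $(n,0)$-form $\eta$ we write $|\eta|^2=i^{n^2}\eta\wedge\bar\eta$.

\begin{lemma}\label{count}
There are only countably many $a\in\R$ with the following property: for some subgroup $\Gamma'\subset\Gamma$ of finite index and some character $\rho$ of $\Gamma'$ with $|\rho|^2=\chi^a$, there is a holomorphic $n$-form $\eta\ne0$ on $X$ with $\gamma^{\ast}\eta=\rho(\gamma)\eta$ for all $\gamma\in\Gamma'$.
\end{lemma}
\begin{proof}
There are countably many subgroups $\Gamma'$, so we may fix one.
The form $\eta$ defines an effective divisor $D$ on $X/\Gamma'$.
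The Poincar\'e-Lelong formula for the function $e^{-af}|\eta|^2/\omega^n$ gives
\[2\pi\int_D\omega^{n-1}=c+a\int_{X/\Gamma'}\ddb f\wedge\omega^{n-1},\]
where $c$ does not depend on $\eta$.
Since $\partial\bar\partial\omega^{n-1}=0$, the left side is a pluriharmonic function of $D$.
By Theorem \ref{fujiki} it takes countably many values, and we conclude by \eqref{degree}.
\end{proof}

\section{Almost harmonic forms on solvmanifolds}
From now on $M$ is homotopy equivalent to a solvmanifold.
Thus $X$ is contractible, and $\Gamma$ is poly-$\Z$ of Hirsch length $2n$ (see \cite{R}).

\begin{lemma}\label{coord}
Let $\phi$ be a smooth function on $X$ with $\phi-f$ invariant under $\Gamma$, and let $N,R,\delta>0$.
There is a proper smooth map $(\phi,x_2,\dots,x_{2n}):X\to\R^{2n}$ of non-zero degree such that $|dx_j|_\omega\le\delta$ on the set where $|\phi|\le N$ and $|x_2|,\dots,|x_{2n}|\le R$.
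\end{lemma}
\begin{proof}
Choose a smooth map $(x_1,\dots,x_b):X\to\R^b$ equivariant for the free abelianization $\Gamma\to\Z^b$.
For $j\le b$ let $\Gamma_j$ be the subgroup preserving $x_1,\dots,x_j$.
Continue this to a series $\Gamma=\Gamma_0\supset\dots\supset\Gamma_{2n}=1$ with $\Gamma_{j-1}/\Gamma_j\cong\Z$.
For $j>b$ choose a smooth function $x_j$ equivariant for $\Gamma_{j-1}\to\Z$.
By induction, $\Gamma_j$ acts cocompactly on each set $\{|x_1|,\dots,|x_j|\le C\}$.
So $dx_{j+1}$ is bounded on these sets, and $(x_1,\dots,x_{2n})$ is proper.

The quotient by $\Gamma_j$ of a regular fibre of $(x_1,\dots,x_j)$ is a closed oriented manifold, which defines a class in $H_{2n-j}(\Gamma_j)$.
The Wang map $H_{2n-j+1}(\Gamma_{j-1})\to H_{2n-j}(\Gamma_j)$ sends each of these classes to the next, up to sign.
It is injective because $H_{2n-j+1}(\Gamma_j)=0$.
Hence all the classes are non-zero, and for $j=2n$ this says that the degree is non-zero.

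After a linear change of $x_1,\dots,x_b$, the function $x_1-\phi$ is bounded.
We replace $x_1$ by $\phi$, and multiply $x_2,x_3,\dots$ successively by small constants.
\end{proof}

The next lemma is a version of the method of \cite{GL}.

\begin{lemma}\label{dirac}
Give $X$ any K\"ahler metric, and let $E$ be a Hermitian holomorphic line bundle on $X$.
Let $x:X\to\R^{2n}$ be a proper smooth map of non-zero degree with $|dx|\le1$ on $\{|x|\le R\}$.
If $R$ is large in terms of $n$, there is a smooth form $\eta\neq0$ in $\bigoplus_qA^{n,q}(X,E)$, supported in $\{|x|\le R\}$, with
\[\|(\bar\partial+\bar\partial^{\ast})\eta\|^2\le C_nR^{-1}\|\eta\|^2 .\]
\end{lemma}
\begin{proof}
Enlarge the metric conformally outside $\{|x|\le R\}$, so that it becomes complete and $|dx|\le2$ everywhere.
Let $D$ be a spin$^c$ Dirac operator on $\bigwedge^{n,\ast}\otimes E$ which equals $\sqrt2(\bar\partial+\bar\partial^{\ast})$ on $\{|x|\le R\}$, and let $\varepsilon$ be the parity operator.
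Let $c(x)$ be the self-adjoint Clifford multiplication on the graded spinor space of $\R^{2n}$, so that $c(x)^2=|x|^2$.
The operator $B=D\otimes1+R^{-1}\varepsilon\otimes c(x)$ satisfies
\[B^2\ge D^2+R^{-2}|x|^2-C_nR^{-1}.\]
Hence it is Fredholm.
Since $c(x)$ is the pull-back of the Bott class, the relative index theorem \cite{GL} shows that its index is $\pm\deg x\ne0$.
So there is $\eta'$ with $\|\eta'\|=1$, $B\eta'=0$ and
\[\|D\eta'\|^2+R^{-2}\||x|\eta'\|^2\le C_nR^{-1}.\]
The integral of $|\eta'|^2$ over $\{|x|\ge R/2\}$ is therefore at most $4C_n/R$.
Multiply $\eta'$ by a cut-off function of $|x|/R$, and take a suitable component with respect to a basis of the spinor space.
\end{proof}

\section{Hilbert sections of the canonical bundle}
\begin{definition}
We call a form $F$ as in Theorem \ref{sections} a Hilbert section of weight $a$.
We always assume that its values span a dense subspace of $\HH$.
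\end{definition}

\begin{proof}[Proof of Theorem \ref{sections}]
By Skoda's theorem there is $a_0\in(0,1/2)$ such that $e^{-2a_0\psi}$ is integrable on $M$.
Fix $a\in(0,a_0)$.
Let $N$ be a large integer. The constants $C$ below do not depend on $N$.

\smallskip
\emph{Step 1: a K\"ahler metric with a long band.}
Choose $A=A(N)>0$ so large that
\begin{equation}\label{choiceA}
\exp(e^{3N})\int_{\{\psi\le4N-A\}}e^{-2a\psi}\omega^n\le1/N .
\end{equation}
By Demailly's regularization theorem \cite[Theorem 3.2]{DP}, there is a function $\psi_1$ on $M$ with $\psi\le\psi_1\le1$ and $\ddb(f+\psi_1)\ge-e^{-A}\omega$, which is smooth except for logarithmic poles along an analytic set.
Let $m$ be a smooth convex function with $m(t)=-A$ for $t\le-A-1$ and $m(t)=t$ for $t\ge1-A$.
Then $\phi=f+m(\psi_1)$ is smooth, and
\begin{equation}\label{phi}
\max(\psi,-A)\le\phi-f\le1 .
\end{equation}
We have $\ddb\phi\ge-C\omega$ everywhere, and $\ddb\phi\ge-e^{-A}\omega$ where $\phi-f>1-A$.
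On $\{\phi\ge-N-1\}$ we have $f\ge-N-2$, and even $f\ge A-N-2$ at the points where $\phi-f\le1-A$.
As $\omega=e^{-f}\Omega$, we obtain
\[\ddb\phi\ge-\epsilon\Omega\quad\text{on }\{\phi\ge-N-1\},\qquad\epsilon=C_0e^{N-A},\]
with $C_0$ independent of $N$.

Choose a smooth convex function $W$ with $0\le W'\le2a$ such that $W'=0$ on $(-\infty,-N-1]$, $W''=N^{-3/2}$ on $[-N,N]$, and $|W'-a|\le2N^{-1/2}$ on $[-N,\infty)$.
Then
\[\Omega'=2\epsilon\Omega+\ddb W(\phi)\ \ge\ \epsilon\Omega+W''(\phi)\,i\partial\phi\wedge\bar\partial\phi\]
is a K\"ahler form on $X$.
Write $\Omega=d\beta$ with $\beta$ real.
Let $E$ be the trivial smooth line bundle with holomorphic structure $\bar\partial_E=\bar\partial-2i\epsilon\beta^{0,1}$ and metric $e^{-W(\phi)}$.
Its curvature form is $\Omega'$.

\smallskip
\emph{Step 2: an almost holomorphic form.}
On $\{|\phi|\le N\}$ we have $|d\phi|_{\Omega'}\le CN^{3/4}$, and $\Omega'$ dominates a positive multiple of $\omega$.
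By Lemma \ref{coord} we may apply Lemma \ref{dirac} to the metric $\Omega'$ and a map $x=(cN^{-3/4}\phi,x_2,\dots,x_{2n})$, with $R=cN^{1/4}/2$ and $c>0$ a small constant.
The square of $\bar\partial+\bar\partial^{\ast}$ preserves degrees, so we may assume that the resulting form has pure type $(n,q)$.
The Bochner-Kodaira inequality gives $\|(\bar\partial+\bar\partial^{\ast})\eta\|^2\ge q\|\eta\|^2$, and hence $q=0$.
Thus we have a compactly supported $(n,0)$-form $\eta$ such that
\begin{equation}\label{eta}
\operatorname{supp}\eta\subset\{|\phi|\le N/2\},\qquad\int_X|\eta|^2e^{-W(\phi)}=1,\qquad\|\bar\partial_E\eta\|^2\le CN^{-1/4}.
\end{equation}
Let $\mu$ be the probability measure $|\eta|^2e^{-W(\phi)}$.

\smallskip
\emph{Step 3: estimates on translates of a ball.}
For $\gamma\in\Gamma$ put $\epsilon_\gamma=\epsilon\chi(\gamma)$ and $c_\gamma=e^{-W(\log\chi(\gamma))}$.
The form $\gamma^{\ast}\beta-\chi(\gamma)\beta$ is exact.
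So multiplication by a function of modulus one turns $\gamma^{\ast}\bar\partial_E$ into $\bar\partial-2i\epsilon_\gamma\beta^{0,1}$.
Let $\eta_\gamma$ be the form which corresponds to $\gamma^{\ast}\eta$.

Fix concentric balls $B'\Subset B$, relatively compact in a chart of $X$. From now on the constants may depend on them.
By \eqref{phi},
\begin{equation}\label{weights}
C^{-1}c_\gamma\le\gamma^{\ast}e^{-W(\phi)}\le Cc_\gamma e^{-2a\psi}\quad\text{on }B.
\end{equation}
Let $e_\gamma$ be the contribution of $\gamma B$ to $\|\bar\partial_E\eta\|^2$.
By \eqref{eta} and \eqref{weights},
\begin{equation}\label{sums}
\sum_\gamma e_\gamma\le CN^{-1/4},\qquad\sum_\gamma c_\gamma\int_B|\eta_\gamma|^2\le C.
\end{equation}
Fix a bounded smooth function $p$ on $B$ with $\bar\partial p=2i\beta^{0,1}$.
The curvature of $E$ equals the K\"ahler form $\Omega'$. Hence the $L^2$ existence theorem \cite[VIII, Theorem 6.1]{Dem} on $\gamma B$ gives
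\begin{equation}\label{hor}
\eta_\gamma=e^{\epsilon_\gamma p}h_\gamma+v_\gamma\quad\text{on }B,\qquad\int_B|v_\gamma|^2\gamma^{\ast}e^{-W(\phi)}\le Ce_\gamma,
\end{equation}
with $h_\gamma$ a holomorphic $n$-form.
The mean value inequality for $h_\gamma$ and \eqref{weights} then give, for every measurable $Q\subset B'$,
\begin{equation}\label{local}
\mu(\gamma Q)\le Ce_\gamma+Ce^{C\epsilon_\gamma}\Big(e_\gamma+c_\gamma\int_B|\eta_\gamma|^2\Big)\int_Qe^{-2a\psi}\omega^n .
\end{equation}

Suppose that $\epsilon_\gamma>N^{-2}$ and that $\eta_\gamma(y)\neq0$ at a point $y\in B'$.
Then $\phi(\gamma y)\le N$.
By \eqref{phi}, we have $\log\chi(\gamma)\le N+A+C$, so that $\epsilon_\gamma\le Ce^{2N}$.
By \eqref{phi} again, for large $N$,
\[\psi(y)\le N-\log\chi(\gamma)+C\le4N-A .\]
We apply \eqref{local} with $Q=B'\cap\{\psi\le4N-A\}$, and use \eqref{choiceA} and \eqref{sums}. This gives
\begin{equation}\label{bad}
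\sum_{\epsilon_\gamma>N^{-2}}\mu(\gamma B')\longrightarrow0\qquad(N\to\infty).
\end{equation}

\smallskip
\emph{Step 4: the limit.}
Let $\Gamma(N)=\{\gamma:\epsilon_\gamma\le1/N\}$ and
\[\kappa_N(x,y)=\sum_{\gamma\in\Gamma(N)}c_\gamma\,\eta_\gamma(x)\otimes\overline{\eta_\gamma(y)} .\]
By \eqref{weights}--\eqref{hor}, the $\ell^2$-valued form $(c_\gamma^{1/2}\eta_\gamma)_{\gamma\in\Gamma(N)}$ is bounded in $L^2(B)$, and its $L^2(B)$-distance from the holomorphic form $(c_\gamma^{1/2}h_\gamma)_{\gamma\in\Gamma(N)}$ tends to $0$.
By Montel's theorem, a subsequence of $\kappa_N$ converges in $L^2_{loc}(X\times X)$ to a positive semidefinite kernel $\kappa$, holomorphic in $x$ and antiholomorphic in $y$.
Moreover $\kappa_N(x,x)\to\kappa(x,x)$ in $L^1_{loc}(X)$.

The translates of finitely many balls $B'$ cover $X$, and $\mu(X)=1$.
By \eqref{bad} and by \eqref{local} with $Q=B'$, the integral of $\kappa_N(x,x)$ over the union of the corresponding balls $B$ is bounded below. So $\kappa\neq0$.

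Fix $g\in\Gamma$. Then
\[g^{\ast}\big(\kappa_N(x,x)\big)=\sum_{\gamma\in\Gamma(N)g}c_{\gamma g^{-1}}|\gamma^{\ast}\eta|^2 .\]
For the terms which do not vanish on $B'$ we have $\log\chi(\gamma)\ge-N/2-C$. Hence $c_{\gamma g^{-1}}/c_\gamma\to\chi(g)^a$ uniformly over these terms.
The elements in the symmetric difference of $\Gamma(N)g$ and $\Gamma(N)$ satisfy $\epsilon_\gamma>N^{-2}$ for large $N$, so they are negligible by \eqref{weights} and \eqref{bad}.
Thus $g^{\ast}\kappa=\chi(g)^a\kappa$ on the diagonal, and hence on $X\times X$.

Write $\kappa(x,y)=\langle F(x),F(y)\rangle$, where $F$ is a holomorphic $n$-form whose values span a dense subspace of a separable Hilbert space.
The forms $g^{\ast}F$ and $\chi(g)^{a/2}F$ have the same kernel, so they differ by a unique unitary operator $\varrho(g)$.
By uniqueness, $\varrho$ is a representation.
\end{proof}

\begin{corollary}
The canonical bundle of a compact strict LCK manifold homotopy equivalent to a solvmanifold is pseudoeffective.
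\end{corollary}
\begin{proof}
The volume form $e^{-af}|F|^2$ defines a singular metric on $K_M$ with curvature at least $-a\,\ddb f$. Let $a\to0$.
\end{proof}

\section{Equivariant maps and modular functions}
In this section we consider the following data.
\begin{itemize}
\item A connected Galois covering $\tilde Y\to Y$, with group $\Pi$, of a compact complex manifold of dimension $d$, and a character $\chi:\Pi\to\R_{>0}$.
\item A closed $\chi$-automorphic $(1,1)$-form $\Omega\ge0$ on $\tilde Y$, which is positive on a dense open set.
\item A Hermitian manifold $\TT$, possibly modelled on a Hilbert space, on which $\Pi$ acts by holomorphic isometries, and a continuous function $\ell$ on $\TT$ with $\ell\circ\gamma=\ell+\log\chi(\gamma)$.
\item An equivariant holomorphic map $\Phi:\tilde Y\to\TT$.
\end{itemize}
Let $r$ be the maximal rank of $\Phi$, and put $k=d-r$.
The rank is $r$ on the complement $\tilde Y^0$ of a proper analytic subset.

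The germs of $r$-dimensional complex submanifolds of $\TT$, with the sheaf topology, form a complex manifold which is immersed in $\TT$. It is Hausdorff by the identity theorem.
Taking the germ of the image of $\Phi$ defines a submersion $\pi$ from $\tilde Y^0$ to a connected component $Z$ of this manifold.
We give $Z$ the induced metric.
The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting properly.
Let $\bar\Pi$ be the closure of the image of $\Pi$ in $\Isom(Z)$.
By means of $\ell$, the character $\chi$ extends continuously to $\bar\Pi$.

\begin{proposition}\label{modular}
\begin{enumerate}
\item The map $\pi$ extends holomorphically to an invariant open set $\tilde Y^1$ such that $\tilde Y^1/\Pi\to Z/\bar\Pi$ is proper and surjective. The metric space $Z/\bar\Pi$ is totally bounded.
\item $|\det\Ad(g)|=\chi(g)^{-k}$ for all $g\in\bar\Pi$.
\item If $k>0$, then $\Omega$ is not the differential of a $\chi$-automorphic $1$-form.
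\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde Y^1$ be the largest open set to which $\pi$ extends continuously. The extension is holomorphic by Riemann's theorem.
Let $Q\subset Z$ be compact.
There is $\delta>0$ such that all closed $\delta$-balls centred in $\bar\Pi Q$ are compact.
Suppose that $y_j\in\tilde Y^1$, $\pi(y_j)\in\bar\Pi Q$ and $y_j\to y\in\tilde Y$.
In a small coordinate ball $B$ around $y$, two points of $\tilde Y^0$ can be joined within $\tilde Y^0$ by a path of length at most twice their distance.
Since $d\Phi$ is bounded near $y$, the map $\pi$ is Lipschitz on $B\cap\tilde Y^0$.
If $B$ is small, its image lies in one of the compact $\delta$-balls.
So $y\in\tilde Y^1$.
Thus $\pi^{-1}(\bar\Pi Q)$ is closed in $\tilde Y$, which proves properness.

Let $dg$ be a right Haar measure on $\bar\Pi$.
For a compactly supported form $\nu$ on $Z$ put
\[\bar\nu=\int_{\bar\Pi}\chi(g)^kg^{\ast}\nu\,dg .\]
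Then $h^{\ast}\bar\nu=\chi(h)^{-k}\bar\nu$ for $h\in\bar\Pi$.
So $\pi^{\ast}\bar\nu\wedge\Omega^k$ descends to a compactly supported form on $\tilde Y^1/\Pi$.
For $\nu$ of degree $2r$, let $I(\nu)$ be its integral.
By Stokes' theorem, $I$ vanishes on differentials of compactly supported forms. Hence
\[I(\nu)=c\int_Z\nu\]
for a constant $c$.
Taking $\nu\ge0$ positive at a point of $\pi(\tilde Y^0)$, we see that $c>0$.

It follows that the image of $\tilde Y^1$ is dense in $Z/\bar\Pi$, and by properness it is the whole space.
The image of $\tilde Y^0$ is also dense.
It is totally bounded, because $Y$ is compact and $\pi$ is Lipschitz on each set $B\cap\tilde Y^0$. This proves (1).

A change of variables gives $\overline{h^{\ast}\nu}=\chi(h)^{-k}|\det\Ad(h)|^{-1}\bar\nu$.
Since $\int h^{\ast}\nu=\int\nu$ and $c\ne0$, we obtain (2).
If $k>0$ and $\Omega$ has a $\chi$-automorphic primitive, then $I=0$ by Stokes' theorem, which is a contradiction.
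\end{proof}

\section{LCK structures on solvmanifolds}
We return to the manifold $M$ of Theorem \ref{sections}.
Let $\mathcal A$ be the interval $(0,a_0)$ with the countable set of Lemma \ref{count} removed.
For each $a\in\mathcal A$ choose a Hilbert section $F_a$ of weight $a$, with representation $(\varrho_a,\HH_a)$.
The local coefficients of the forms $\langle F_a,v\rangle$, $v\in\HH_a$, generate a $\Gamma$-invariant coherent ideal sheaf. It descends to an ideal sheaf $\mathcal I_a$ on $M$.

\begin{lemma}\label{ideals}
There are $c\in\R$ and non-empty finite sets $S_-\subset\mathcal A\cap(0,c)$ and $S_+\subset\mathcal A\cap(c,a_0)$ such that $\sum_{a\in S_-}\mathcal I_a=\sum_{a\in S_+}\mathcal I_a$.
\end{lemma}
\begin{proof}
By Theorem \ref{fujiki}, some irreducible locally closed analytic subset $\mathcal D$ of the Douady space contains $\mathcal I_a$ for uncountably many $a$.
Choose $\mathcal D$ of minimal dimension, and let $\mathcal A'$ be the set of these $a$.
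Choose $c$ so that $\mathcal A'$ has uncountably many elements on each side of $c$.
Let $\mathcal J_-$ and $\mathcal J_+$ be the sums of the ideals $\mathcal I_a$ over the two sides.

For a fixed coherent ideal $\mathcal J$, the condition $\mathcal I\subset\mathcal J$ defines an analytic subset of $\mathcal D$.
Indeed, by Krull's theorem it is the intersection of the analytic conditions $\mathcal I_x\subset\mathcal J_x+\mathfrak m_x^j$ for $x\in M$ and $j\ge1$.
By minimality of $\mathcal D$, this subset is all of $\mathcal D$ for $\mathcal J=\mathcal J_\pm$.
Hence $\mathcal J_-=\mathcal J_+$.
Since $M$ is compact, each of the two sums is already attained by finitely many terms.
\end{proof}

Put $\HH_\pm=\bigoplus_{a\in S_\pm}\HH_a$, $\HH=\HH_-\oplus\HH_+$ and
\[\TT=\{[v]\in\mathbb P(\HH):v_-\ne0,\ v_+\ne0\}.\]
The groups $\Gamma$ and $\C$ act on $\HH$ by
\[\gamma v=\big(\chi(\gamma)^{a/2}\varrho_a(\gamma)v_a\big)_a,\qquad\varphi_\tau v=\big(e^{a\tau/2}v_a\big)_a ,\]
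and these actions commute.
Let $M'\to M$ be a smooth modification on which the ideal of Lemma \ref{ideals} becomes invertible, and let $X'\to M'$ be the induced covering.
Dividing $F=(F_a)_{a\in S_-\cup S_+}$ by a local generator of this ideal, we obtain an equivariant holomorphic map
\[\Phi=[F]:X'\to\TT .\]

For $[v]\in\TT$ put
\[\Psi(v)=\min_{t\in\R}\log\sum_ae^{(c-a)t}|v_a|^2 .\]
The function of $t$ is proper and strictly convex. So the minimum is attained at a unique point $t=\ell([v])$, which depends smoothly on $[v]$.
We have $\ell\circ\varphi_\tau=\ell+\operatorname{Re}\tau$ and $\ell\circ\gamma=\ell+\log\chi(\gamma)$.
We define a Hermitian metric on $\TT$ by taking, at each point $q$, the pull-back of the Fubini-Study metric under $\varphi_{-\ell(q)}$.
It is invariant under both actions.
Thus the previous section applies to $X'\to M'$. It gives a manifold $Z$, a Lie group $\bar\Gamma$ and an integer $k=n-\dim Z$.

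\begin{theorem}\label{structure}
Let $M$ be a compact strict LCK manifold homotopy equivalent to a solvmanifold.
Then $|\det\Ad|=\chi^{-k}$ on $\bar\Gamma$, and the following hold.
\begin{enumerate}
\item If $k>0$, then $[\omega]_\theta\neq0$ in $H^2_\theta(M)$.
\item If $k=0$, there are $\gamma_j\in\Gamma$ such that $\chi(\gamma_j)\to\infty$, $\Ad(\gamma_j)\to1$, and $\gamma_jg\gamma_j^{-1}\to g$ for every $g\in\bar\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{modular}, only (2) remains to be proved.
Let $\xi$ be the holomorphic vector field on $\TT$ which generates $\varphi_\tau$.
We first show that $\xi$ is tangent to $Z$.

The form $\alpha=\ddb\Psi$ descends to $\TT$.
We differentiate the minimum twice, as in Kiselman's minimum principle \cite{Kis}.
At a point with $\ell=0$, this shows that the value of $\alpha$ on a tangent vector $e$ is the minimum of the Fubini-Study form on the vectors $e+\tau\xi$, $\tau\in\C$.
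Since $\alpha$ is invariant under $\varphi_\tau$, it is everywhere semipositive with kernel $\C\xi$.
The metric $e^\Psi$ on the tautological bundle is invariant under $v\mapsto\chi(\gamma)^{-c/2}\gamma v$.
Hence $\Phi^{\ast}\alpha$ descends to the curvature form of a Hermitian line bundle on $M'$.

If $k=0$ and $\xi$ is not tangent to $Z$, then $\Phi^{\ast}\alpha$ is positive at some point.
By Siu's theorem \cite{Siu}, a compact complex manifold with a semipositive line bundle which is positive at one point is Moishezon.
So $M$ is Moishezon and satisfies the $\partial\bar\partial$-lemma.
The exact form $\ddb f$ is then $\ddb$ of a function on $M$, contrary to \eqref{degree}.

Therefore $\varphi_\tau$ acts on $Z$ by isometries commuting with $\bar\Gamma$.
Fix $z\in Z$.
Since $Z/\bar\Gamma$ is totally bounded, there are real numbers $\tau_j\to\infty$ and $\gamma_j\in\Gamma$ with $\gamma_j\varphi_{-\tau_j}z\to z$.
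By properness, a subsequence of $h_j=\gamma_j\varphi_{-\tau_j}$ converges in $\Isom(Z)$.
Replacing it by quotients $h_{j'}h_j^{-1}$ with $j'$ much larger than $j$, we may assume $h_j\to1$ and still $\tau_j\to\infty$.
Evaluating $\ell$ gives $\log\chi(\gamma_j)-\tau_j\to0$.
On $\bar\Gamma$, conjugation by $\gamma_j$ equals conjugation by $h_j$. This proves (2).
\end{proof}

\section{Oeljeklaus-Toma manifolds}
In this section $M$ is as in Theorem \ref{main}. Thus $n=s+1$ and $\Gamma=\Lambda\rtimes U$.
We regard $\Lambda$ as a lattice in $V=K\otimes\R=\R^s\oplus\C$, and the embeddings of $K$ as characters of $\Gamma$ through $U$.
By Dirichlet's theorem, $(\log\sigma_1,\dots,\log\sigma_s)$ maps $U$ isomorphically onto a lattice in $\R^s$. Also $\sigma_1\cdots\sigma_s|\sigma|^2=1$ on $U$.
The next lemma is known (compare \cite{OT,IO}).

\begin{lemma}\label{arith}
\begin{enumerate}
\item The $s+2$ embeddings are distinct on $U$, and every non-zero $U$-invariant subgroup of $\Lambda$ has finite index.
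\item Every LCK metric on $M$ is strict. If $H^2_\theta(M)\ne0$, then $\chi$ is $\sigma_l$, or $\sigma_l\sigma_m$ with $l\ne m$, or $|\sigma|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper subfield of $K$ is totally real and has degree at most $(s+2)/2$. Its unit group therefore has rank less than $s$.
So $U$ generates $K$, and (1) follows.

On $H^q(\Lambda,\C)$ the group $U$ acts by the products of $q$ distinct embeddings.
By the Hochschild-Serre spectral sequence, $H^2_\theta(M)$ vanishes unless $\chi$ is such a product with $q\le2$.
The products with $q=1,2$ which take only positive values are those in the list, and none of them is trivial.
In particular $H^2(M,\R)=\bigwedge^2H^1(M,\R)$, with $b_1=s<2n$. So $M$ is not K\"ahler.
\end{proof}

We now use the notation of the previous section.
Let $A$ be the closure of the image of $\Lambda$ in $\bar\Gamma$. Let $A^0$ be its identity component, $\fa$ its Lie algebra, and $T\subset A^0$ the maximal compact subgroup.

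\begin{lemma}\label{corank}
We have $k=1$, and $A^0/T\cong V/V_0$ as a $U$-module.
Here either $V_0=\C$ and $\chi=|\sigma|^2$, or $V_0$ is the sum of one or two of the coordinate lines of $\R^s$.
\end{lemma}
\begin{proof}
We first show that $\Lambda\to\bar\Gamma$ is injective.
Let $\lambda$ belong to its kernel $\Lambda_0$.
Then the values of $F$ are eigenvectors of the unitary operator $\lambda$.
The eigenvalue is a holomorphic function of modulus one, and so it is constant.
Thus $\Lambda_0$ acts on each $\HH_a$ by scalars, and $[\Gamma,\Lambda_0]$ acts trivially.

Suppose $\Lambda_0\ne0$. By Lemma \ref{arith}, $[\Gamma,\Lambda_0]$ contains $m\Lambda$ for some integer $m>0$.
Then the restriction of $\varrho_a$ to $m\Lambda\rtimes U$ factors through the abelian group $U$, so it is a direct integral of characters.
By Fubini's theorem, almost every component of $F_a$ is a holomorphic form which transforms by a character $\rho$ with $|\rho|^2=\chi^a$.
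Some of these components are non-zero. This contradicts $a\in\mathcal A$.

The group $\Lambda_1=\Lambda\cap A^0$ is dense in $A^0$.
If $A^0\ne1$, then $\Lambda_1$ has finite index in $\Lambda$, and the map $\Lambda_1\to A^0/T$ extends to an equivariant linear surjection from $V$.
Its kernel $V_0$ is non-zero, because a lattice is not dense.
If $A^0=1$ we put $V_0=V$.
In both cases $V_0$ is a non-zero sum of some of the $s+1$ summands of $V$.

Since $\bar\Gamma/A$ is abelian, the determinant of $\Ad$ can be computed on $\fa$.
The determinants on $V$ and on the Lie algebra of $T$ are $\pm1$.
So Theorem \ref{structure} gives
\begin{equation}\label{det}
\chi^k=\det(\,\cdot\,|V_0).
\end{equation}

Suppose $k=0$.
By the independence of the $\sigma_l$, \eqref{det} implies $V_0=V$. Hence $A^0=T$.
Take $\gamma_j$ as in Theorem \ref{structure}(2).
If $T=1$, then $A$ is discrete, and $\gamma_j$ centralizes $\Lambda$ for large $j$.
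If $T\neq1$, then $\Ad(\gamma_j)$ preserves the integral lattice of $T$ and tends to $1$, so $\gamma_j$ centralizes $\Lambda_1$ for large $j$.
In both cases $\gamma_j\in\Lambda$, contrary to $\chi(\gamma_j)\to\infty$.

Hence $k>0$, so $[\omega]_\theta\ne0$, and $\chi$ is in the list of Lemma \ref{arith}.
Let $I$ be the set of indices of the real lines contained in $V_0$.
The right side of \eqref{det} is $\prod_{l\in I}\sigma_l$ if $\C\not\subset V_0$, and $\prod_{l\notin I}\sigma_l^{-1}$ if $\C\subset V_0$.
Comparing exponents proves the lemma.
\end{proof}

\begin{proposition}\label{wmap}
We have $\chi=|\sigma|^2$.
After replacing $\Lambda$ by $b\Lambda$ for some $b\in K^{\ast}$, there is a holomorphic map $w:X\to H^s$ of generic rank $s$ which is equivariant for the action \eqref{action}.
There is also a holomorphic $n$-form $\eta\ne0$ on $X$ which transforms under $\Gamma$ by a character.
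\end{proposition}
\begin{proof}
Let $\hat Z$ be the set of pairs $(z,v)$, where $z\in Z$ and $v\in\HH\setminus\{0\}$ represents the image of $z$ in $\TT$. It is a complex manifold immersed in $\HH$.
The group $\Lambda$ and the unit scalars act on it isometrically.
Let $\hat A$ be the closure of the group they generate in $\Isom(\hat Z)$.
It is an abelian Lie group with $\hat A/S^1=A$.
The components $v_a$ of the points of $\hat Z$ span a dense subspace of $\HH_a$.
So, by taking strong limits, the action of $\hat A$ extends to a continuous unitary representation on $\HH$ preserving each $\HH_a$.

Choose a lift of $\fa$ to the Lie algebra of $\hat A$.
By Stone's theorem, $x\in\fa$ acts by $e^{i\langle x,P\rangle}$, where $P$ is a system of commuting self-adjoint operators with joint spectrum in $\fa^{\ast}$.
Since $\fa$ acts holomorphically on $\hat Z$, the orbit map of any point $(z,v)$ extends holomorphically to a neighbourhood of $0$ in $\fa_\C$.
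Thus the spectral measure $m_v$ of $v$ has exponential moments near $0$, and the local complex orbit is $\zeta\mapsto e^{i\langle\zeta,P\rangle}v$.

The induced map $\fa_\C\to T_zZ$ is injective if and only if $m_v$ is not carried by an affine hyperplane. This holds if and only if the stabilizer of $z$ in $A^0$ is discrete.
Stabilizers are compact, so they lie in $T$. As $T$ acts effectively, some stabilizer is finite.
Hence $\dim\fa\le\dim Z=s$.
By Lemma \ref{corank} we conclude that $T=1$ and $\dim V_0=2$.
So $A^0=\fa=V/V_0$ acts freely, and every local complex orbit is open in $Z$.
The trivial character of $U$ does not occur in $\fa$, so from now on we can take the lift of $\fa$ to be $U$-invariant.

Fix a point $(z_0,v)$ of $\hat Z$.
Let $\mathcal C$ be the interior of the convex set of $y\in\fa$ for which $v$ is in the domain of $e^{-\langle y,P\rangle}$.
Put $v(\zeta)=e^{i\langle\zeta,P\rangle}v$ for $\zeta\in\fa+i\mathcal C$.
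The map $\zeta\mapsto[v(\zeta)]$ is an immersion into $\TT$, so it lifts to a local biholomorphism $\fa+i\mathcal C\to Z$.
It is injective, because $m_v$ is not carried by a hyperplane and $A^0$ acts freely.
Its image is closed: if $(z',v')\in\hat Z$ and the local orbit of $z'$ meets the image, then $v'$ is proportional to $e^{i\langle\zeta,P\rangle}v$ for some $\zeta$, and $\operatorname{Im}\zeta\in\mathcal C$ because $m_{v'}$ has exponential moments.
Hence $Z=\fa+i\mathcal C$.

Since the lift of $\fa$ is invariant, $\Gamma$ acts on $Z$ by affine maps with linear part $\Ad$, and
\begin{equation}\label{vzeta}
\gamma\,v(\zeta)=C_\gamma\,v(\gamma\zeta)
\end{equation}
with constants $C_\gamma$.
The group $\Lambda$ acts by the real translations given by $V\to V/V_0$.
Some element of $U$ has no eigenvalue $1$ on $\fa$, so $U$ has a common fixed point in $\fa_\C$. We take this point as the origin.
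Then $\mathcal C$ is an open convex set invariant under the linear action of $U$.
Since $\Isom(Z)$ acts properly, we have:
\begin{itemize}
\item[$(\ast)$] if $y\in\mathcal C$, $u_j\in U$ and $u_jy\to y$, then $u_j$ is bounded in $GL(\fa)$.
\end{itemize}

Suppose that $V_0$ is a sum of two real lines, so that $\fa=\R^{s-2}\oplus\C$.
The projection of $\mathcal C$ to $\C$ is convex and invariant under $\sigma(U)\not\subset\R$, so it contains $0$.
Thus $\mathcal C$ contains a point $y\in\R^{s-2}$.
A lattice contains points arbitrarily far out and arbitrarily close to any given ray.
So there are $u_j\in U$ which tend to the identity on $\R^{s-2}$ and satisfy $|\sigma(u_j)|\to\infty$.
This contradicts $(\ast)$.

Hence $V_0=\C$, $\chi=|\sigma|^2$ and $\fa=\R^s$.
The same use of $(\ast)$ shows that $\mathcal C$ meets no coordinate hyperplane, so it lies in an open orthant.
Each $U$-orbit in this orthant has points near $0$, and points far out near each of the coordinate axes. So its convex hull is the whole orthant, and $\mathcal C$ is the orthant.
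Choose $b\in K^{\ast}$ such that $(\sigma_l(b))_l\in\mathcal C$, and multiply the $l$-th coordinate by $\sigma_l(b)$.
This identifies $Z$ with $H^s$, with the action \eqref{action} of $b\Lambda\rtimes U$.

Now $Z/\bar\Gamma$ is compact.
By Proposition \ref{modular}(1), the domain of $\pi$ is compact modulo $\Gamma$, and so it is all of $X'$.
The fibres of $X'\to X$ are compact and connected, so $\pi$ descends to a holomorphic map $w:X\to H^s$.
Finally, $F=\eta\otimes v(w)$ for a holomorphic $n$-form $\eta$, and \eqref{vzeta} gives $\gamma^{\ast}\eta=C_\gamma\eta$.
\end{proof}

For OT manifolds themselves the next statement is due to Ornea and Verbitsky \cite{OV}. We use their exact semipositive form.

\begin{lemma}\label{nosub}
$M$ has no irreducible analytic subset of dimension $d$ with $0<d<n$.
\end{lemma}
\begin{proof}
Let $Y$ be a resolution of such a subset.
Let $\tilde Y$ be a component of $Y\times_MX$, with group $\Pi\subset\Gamma$.
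We apply Proposition \ref{modular} to $w:\tilde Y\to H^s$, with $\ell=-\sum\log\operatorname{Im}w_l$.
In this proof $Z$, $r$ and $k$ refer to this map.
The form $\alpha=\ddb\ell$ is an invariant K\"ahler form on $H^s$, and $w^{\ast}\alpha$ is exact on $M$.
So $\int_Yw^{\ast}\alpha^d=0$, and hence $k>0$.

Suppose $\chi$ is trivial on $\Pi$.
Then $\Omega$ descends to $Y$ and $\int_Yw^{\ast}\alpha\wedge\Omega^{d-1}=0$. So $w$ is constant on $\tilde Y$.
Since $\Gamma$ acts freely on $H^s$, we get $\Pi=1$.
Then $\Omega$ is exact on $Y$, contrary to $\int_Y\Omega^d>0$.
Thus $\chi$ is non-trivial on $\Pi$.

The group $\R^s\rtimes U$ acts freely and properly on $H^s$, and $Z$ consists of germs in $H^s$. This gives a continuous injection $\bar\Pi\to\R^s\rtimes U$.
So the identity component of $\bar\Pi$ is a linear subspace $\mathfrak b\subset\R^s$, in which $\Pi\cap\mathfrak b\subset\Lambda$ is dense.
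Let $V_1$ be the real span of $\Pi\cap\mathfrak b$ in $V$.
Then $\mathfrak b\cong V_1/(V_1\cap\C)$, and $\Pi$ acts on $V_1$ with determinant $\pm1$.
By Proposition \ref{modular}(2),
\[|\sigma|^{\dim_\R(V_1\cap\C)}=\chi^k=|\sigma|^{2k}\quad\text{on }\Pi .\]
Hence $k=1$ and $V_1\supset\C$.
A non-zero rational linear form on $V$ is $\operatorname{Tr}(b\,\cdot)$ with $b\in K^{\ast}$, and it does not vanish on $\C$.
As $V_1$ is rational, we get $V_1=V$ and $\mathfrak b=\R^s$.
Since $Z$ is complex and invariant under $\R^s$, we have $r=s$. So $d=n$, a contradiction.
\end{proof}

\begin{lemma}\label{product}
There is a biholomorphism $(w,z):X\to H^s\times\C$ under which $\Gamma$ acts by
\[\gamma(w,z)=(\gamma w,\ \rho(\gamma)z+c_\gamma(w)),\]
where $\rho$ is a character and each $c_\gamma$ is holomorphic.
\end{lemma}
\begin{proof}
By Lemma \ref{nosub}, the form $\eta$ has no zeros, and the critical set of $w$ is finite modulo $\Gamma$.
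This set is the locus where an $s\times(s+1)$ matrix drops rank, so its components have codimension at most $2$. Hence it is empty if $n\ge3$.
If $n=2$, then $dw$ is a section of the cotangent bundle twisted by a flat line bundle. The number of its zeros is the Euler number of $M$, which is $0$.
So $w$ is a submersion.

Lifts of paths along a $\Gamma$-invariant horizontal distribution have bounded speed, since $M$ is compact.
Hence $w$ is a smooth fibre bundle.
Its fibres are connected and simply connected, because $X$ and $H^s$ are contractible.

Define a holomorphic vector field $\xi$ on $X$ by $\iota_\xi\eta=dw_1\wedge\dots\wedge dw_s$.
It is tangent to the fibres and has no zeros, and $\gamma_{\ast}\xi=\rho(\gamma)\xi$ for a character $\rho$.
The character $|\rho|$ is a product of real powers of the $\sigma_l$.
So $|\xi|_\omega\prod(\operatorname{Im}w_l)^{t_l}$ is $\Gamma$-invariant for suitable $t_l\in\R$.
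Thus $\xi$ is bounded on each fibre, and hence complete.
Its flow is simply transitive on each fibre, which makes $X$ a holomorphic principal $\C$-bundle over $H^s$.
This bundle is trivial since $H^s$ is Stein. We choose $z$ with $\xi=\partial/\partial z$.
\end{proof}

It remains to make the functions $c_\gamma$ constant.
The small divisor estimate used here is familiar from the study of Cousin groups and of the cohomology of OT manifolds (see \cite{OtT}).

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Lambda'=\Lambda\cap\ker\rho$ is normal in $\Gamma$ and has finite index in $\Lambda$.
Write $\lambda_\R=(\sigma_l(\lambda))_l$. As seen in Proposition \ref{wmap}, the vectors $\lambda_\R$ with $\lambda\in\Lambda'$ are dense in $\R^s$.
Since $\Lambda'$ is a lattice in $V$, we also have:
\begin{itemize}
\item[$(\ast\ast)$] if $p\,\sigma(\lambda)+q\,\bar\sigma(\lambda)$ is bounded on $\{\lambda\in\Lambda':|\lambda_\R|\le C\}$ for every $C$, then $p=q=0$.
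\end{itemize}

Consider the standard action \eqref{action} of $\Lambda'$ on $H^s\times\C$, and write $y=\operatorname{Im}w$.
The functions $c_\lambda$ form a cocycle. By a partition of unity there is a smooth function $g$ with $g\circ\lambda-g=c_\lambda(w)$ for $\lambda\in\Lambda'$.
The derivatives $\partial g/\partial z$ and $\partial g/\partial\bar z$ are periodic, and we expand them in Fourier series on $V/\Lambda'$, with coefficients depending on $y$.
The characters of this torus are $\exp(2\pi i\operatorname{Tr}(\nu\,\cdot))$, where $\nu$ runs through a lattice in $K$.
On such a character, $\partial/\partial\bar z$ acts as multiplication by $2\pi i\,\bar\sigma(\nu)$.
The field norms of the non-zero $\nu$ are bounded below, so $|\sigma(\nu)|\ge C^{-1}\|\nu\|^{-s/2}$.

We can therefore subtract a smooth periodic function from $g$ so that $\partial g/\partial\bar z=q(y)$.
Then $\partial g/\partial z$ is periodic and holomorphic in $z$, so it is a function $p(y)$.
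Thus $g=p(y)z+q(y)\bar z+e(w)$ with $e$ smooth, and
\[c_\lambda(w)=p(y)\sigma(\lambda)+q(y)\bar\sigma(\lambda)+e(w+\lambda_\R)-e(w).\]
Applying $\bar\partial$ and $(\ast\ast)$, we get $\bar\partial p=\bar\partial q=0$. So $p$ and $q$ are constant.
It follows that $\bar\partial e$ is invariant under all real translations.
Being $\bar\partial$-closed, it equals $\bar\partial e_1$ for a function $e_1$ of $y$ alone.
The function $e-e_1$ is holomorphic.
Replacing the coordinate $z$ of Lemma \ref{product} by $z-(e-e_1)(w)$, we obtain
\[c_\lambda=p\,\sigma(\lambda)+q\,\bar\sigma(\lambda)\qquad(\lambda\in\Lambda').\]
We have $(p,q)\neq(0,0)$, since $\Lambda'$ acts properly on $X$.

Let $\gamma\in\Gamma$ have image $u$ in $U$.
The relation $\gamma\lambda\gamma^{-1}=u\lambda$ gives
\[c_\gamma(w+\lambda_\R)-c_\gamma(w)=p\,(\sigma(u)-\rho(\gamma))\,\sigma(\lambda)+q\,(\bar\sigma(u)-\rho(\gamma))\,\bar\sigma(\lambda).\]
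By $(\ast\ast)$, both coefficients on the right vanish.
So $c_\gamma$ is invariant under all real translations, and hence it is constant.
Moreover $\sigma\ne\bar\sigma$ on $U$, so either $q=0$ and $\rho=\sigma$, or $p=0$ and $\rho=\bar\sigma$.

After exchanging $\sigma$ and $\bar\sigma$ if necessary, we have $\rho=\sigma$.
Then $\lambda\mapsto c_\lambda$ is a homomorphism on $\Lambda$, so it equals $p\,\sigma(\lambda)$ on all of $\Lambda$.
The abelian group $U$ acts affinely on the $z$-line with non-trivial linear part, and so it has a fixed point.
Moving this point to $0$ and dividing $z$ by $p$, we obtain the action \eqref{action}.
\end{proof}

\begin{remark}
Theorem \ref{sections} fails without a topological hypothesis.
If $\Gamma$ is abelian, as for a primary Hopf manifold, a Hilbert section decomposes into forms which transform by characters. Then only countably many weights occur, by Lemma \ref{count}.
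\end{remark}

\begin{remark}
Theorems \ref{sections} and \ref{structure} hold for all solvmanifolds.
The hypothesis that $K$ has a single complex place enters through Lemma \ref{corank} and the dimension count in Proposition \ref{wmap}.
We have not settled the following questions.
\end{remark}

\begin{problem}
Can an OT manifold with more than one complex place carry a non-invariant complex structure with an LCK metric?
\end{problem}

\begin{problem}
Does every compact strict LCK manifold homotopy equivalent to a solvmanifold have a finite cover which is a solvmanifold with a left-invariant complex structure?
\end{problem}

\end{document}
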